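# A short proof of the Creutzig–Kanade–McRae theorem on vertex operator superalgebra extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a vertex operator superalgebra extension of a vertex operator algebra $V$, lying in a vertex tensor category $\mathcal C$ of $V$-modules. Creutzig, Kanade and McRae proved that the $A$-modules in $\mathcal C$ form a vertex tensor category, and that its braided structure is that of local modules for the algebra object $A$. We give a short proof in the same generality. Its analytic core is the gluing of two Laurent series in one variable. The same argument gives the Huang–Kirillov–Lepowsky description of $A$-modules, which the original proof takes as input.

## 1. Introduction

### Previous results

Pareigis [P] and Kirillov–Ostrik [KO] constructed a braided monoidal structure on the category $\operatorname{Rep}^0A$ of local modules for a commutative algebra $A$ in a braided category. Huang–Kirillov–Lepowsky [HKL] showed that a vertex operator algebra extension $V\subseteq A$ is such an algebra, and that its local modules are its vertex algebra modules. The super version is in [CKL].

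The main theorem of Creutzig–Kanade–McRae [CKM, Theorem 3.65] says that these modules carry the vertex tensor structure of Huang–Lepowsky–Zhang [HLZ], and that the two braided structures agree. Gui [G] revisits the comparison in the semisimple setting of completely unitary vertex operator algebras. The papers [CMY, MN] enlarge the base category $\mathcal C$ and refer to [CKM] for the extension theory. To my knowledge, the proof in [CKM] is the only one in full generality.

The main difficulty is to show that a morphism compatible with the $A$-actions gives an operator satisfying the Jacobi identity for $A$. Besides quoting [HKL, CKL], the proof in [CKM] has two analytic stages.

1. Compatibility is converted into "associativity" and "skew-associativity" of multivalued functions of two variables (Theorem 3.44). Skew-associativity requires moving a braiding inside an iterate. This takes a long rearrangement and perturbation argument for double series (Proposition 3.69 and Lemma 3.71).
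2. These functions are continued to the whole configuration space by a result of Huang [H, Lemma 4.1]. A monodromy argument then gives the Jacobi identity (Theorems 3.53 and 3.54).

### What is new

The theorem is that of [CKM]; the contribution is the proof. Both stages, and the appeal to [HKL, CKL], are replaced by Proposition 2:

> A $V$-intertwining operator satisfies the Jacobi identity for $A$ if and only if it and its skew transpose are associative.

Using the skew transpose removes skew-associativity. Global continuation and monodromy are replaced by one observation. The relevant Laurent series at infinity, when re-expanded about $1/3$, converges on $|z-\frac13|>\frac23$. This region and the unit disc cover $\mathbb C\setminus\{1\}$.

Several ingredients are known. Deriving the Jacobi identity from associativity and skew-symmetry is a classical idea (see [FHL, H, HKL]). Treating $e^{yL(-1)}w$ as an intertwining operator applied to the vacuum is a device also used in [CKM]. Identity (5) below appears in [CKM, §2.3]. The quotient construction in Section 5 is that of [P, KO, CKM]; I include a condensed proof so that nothing about $\operatorname{Rep}^0A$ is assumed.

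No result of [CKM], [HKL] or [CKL] is used. Beyond the hypotheses on $\mathcal C$, the only vertex-algebraic results quoted are the basic facts (a)–(c) in Section 2.1.

## 2. Setting and statement

### 2.1 The base category

A *module* is a grading-restricted generalized module $W=\bigoplus_h W_{[h]}$. Write $W'$ for its graded dual and $\overline W=\prod_hW_{[h]}$. The transpose $L(1)$ of $L(-1)$ is locally nilpotent on $W'$, so $e^{tL(-1)}$ acts invertibly on $\overline W$ for $t\in\mathbb C$.

Intertwining operators may be logarithmic. A nonzero number substituted into one always comes with a logarithm: the real one for a positive number, $\ell$ for $e^\ell$, and the sum of the logarithms for a product. Compositions are paired with a vector of the graded dual and summed over the weights of the intermediate modules.

We write formulas with parity signs from the start; in $\mathcal C$ all parities are $0$. The *skew transpose* of an intertwining operator $\mathcal Y$ is the intertwining operator
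$$(\Omega\mathcal Y)(w_2,x)w_1=(-1)^{|w_1||w_2|}e^{xL(-1)}\mathcal Y(w_1,e^{\pi i}x)w_2 .$$
We have $(\Omega^2\mathcal Y)(w,x)=\mathcal Y(w,e^{2\pi i}x)$, so $\Omega$ is invertible.

Let $V$ be a vertex operator algebra, and write $Y^V_W$ for its action on a module $W$. Let $\mathcal C$ be a full category of $V$-modules with the following properties.

**(C1)** $\mathcal C$ contains $V$ and is closed under finite direct sums and cokernels. Each object has real weights and $L(0)$-Jordan blocks of bounded size.

**(C2)** For $W_1,W_2\in\mathcal C$ there is an object $W_1\boxtimes W_2$, spanned by the coefficients of an intertwining operator $\mathcal Y_{W_1,W_2}$ of type $\binom{W_1\boxtimes W_2}{W_1\,W_2}$. For every $W_3\in\mathcal C$, the map $\eta\mapsto\eta\mathcal Y_{W_1,W_2}$ is a bijection from $\operatorname{Hom}(W_1\boxtimes W_2,W_3)$ to the intertwining operators of type $\binom{W_3}{W_1\,W_2}$.

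**(C3)** Products of two intertwining operators in $\mathcal C$ converge absolutely for $|z_1|>|z_2|>0$. Iterates $\mathcal Y^1(\mathcal Y^2(w_1,z_0)w_2,z_2)w_3$ converge absolutely for $|z_2|>|z_0|>0$. Products of three converge absolutely, as double series, for $|z_1|>|z_2|>|z_3|>0$.

**(C4)** $\mathcal C$ is braided monoidal with unit $V$. For $f:W_1\to X_1$ and $g:W_2\to X_2$, the map $f\boxtimes g$, the braiding $c$ and the unit maps $l,r$ are given by
$$\begin{gathered}
(f\boxtimes g)\,\mathcal Y_{W_1,W_2}(w_1,x)w_2=(-1)^{|g||w_1|}\mathcal Y_{X_1,X_2}(fw_1,x)gw_2,\\
c_{W_1,W_2}\mathcal Y_{W_1,W_2}=\Omega\mathcal Y_{W_2,W_1},\qquad
l\,\mathcal Y_{V,W}=Y^V_W,\qquad r\,\mathcal Y_{W,V}=\Omega Y^V_W .
\end{gathered}\tag{1}$$
The associator satisfies
$$\alpha\,\mathcal Y_{W_1,W_2\boxtimes W_3}(w_1,su)\,\mathcal Y_{W_2,W_3}(w_2,s)w_3
=\mathcal Y_{W_1\boxtimes W_2,W_3}\big(\mathcal Y_{W_1,W_2}(w_1,s(u-1))w_2,s\big)w_3\tag{2}$$
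for some fixed $s>0$ and $1<u<2$.

These properties hold under the hypotheses of [CKM, Theorem 3.65], which are listed in [CKM, §§3.1–3.4]. Conditions (C2) and (C4) describe the HLZ structure in terms of intertwining operators, as in [CMY, §2]. Convergence of triple products is part of [HLZ, VIII, Assumption 12.2], which is [CKM, Assumption 3.37]. The original proof uses it too. We do not need the part of that assumption concerning analytic continuation.

We use three basic facts.

**(a)** [HLZ, II, Proposition 3.36] Every intertwining operator satisfies
$$y^{L(0)}\mathcal Y(w,x)y^{-L(0)}=\mathcal Y(y^{L(0)}w,xy),\qquad e^{yL(-1)}\mathcal Y(w,x)e^{-yL(-1)}=\mathcal Y(w,x+y).$$

**(b)** [HLZ, III, Proposition 4.8] Evaluation at a fixed logarithm of $z$ is a bijection from intertwining operators to $P(z)$-intertwining maps. The latter are the lower-truncated maps $W_1\otimes W_2\to\overline{W_3}$ satisfying the Jacobi identity with $x_2=z$.

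**(c)** [HLZ, V, Proposition 7.14 and Corollary 7.17] Products and iterates of two intertwining operators are holomorphic in the logarithms of their arguments and may be differentiated termwise. At any fixed point of the domain, the weight components of the vectors $\mathcal Y_{W_1,W_2\boxtimes W_3}(w_1,z_1)\mathcal Y_{W_2,W_3}(w_2,z_2)w_3$ span $W_1\boxtimes(W_2\boxtimes W_3)$.

We note two consequences.

First, *(2) holds for every $\log s\in\mathbb C$ and every $u$ in the connected region* $\Lambda=\{|u|>1>|u-1|\}$, with the principal logarithms $\operatorname{Log}u$ and $\operatorname{Log}(u-1)$, cut along the negative axis. Indeed, replacing $w_1,w_2$ by $L(-1)^jw_1,L(-1)^kw_2$ shows that all derivatives of the two sides agree at the given point. The identity theorem then applies.

Second, *$\boxtimes$ preserves cokernels and surjections in each variable*. For cokernels this follows from (C2), because an intertwining operator that vanishes on a submodule in one argument is the same thing as an intertwining operator on the quotient. For surjections it follows from the spanning property in (C2).

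### 2.2 Local modules

Let $\mathcal S$ be the supercategory of $\mathbb Z/2$-graded objects of $\mathcal C$, with all $V$-module maps as morphisms. Grade $W_1\boxtimes W_2$ so that $\mathcal Y_{W_1,W_2}$ is even. With the usual Koszul signs, as written in (1), $\mathcal S$ is a braided monoidal supercategory. Its monodromy $M=c_{W_2,W_1}c_{W_1,W_2}$ satisfies
$$M\,\mathcal Y_{W_1,W_2}(w,x)=\mathcal Y_{W_1,W_2}(w,e^{2\pi i}x).\tag{3}$$
In categorical formulas we suppress the associator and unit maps of $\mathcal S$, by Mac Lane's coherence theorem.

Let $(A,Y_A)$ be a $\frac12\mathbb Z$-graded vertex operator superalgebra whose even part contains $V$ as a subalgebra with the same conformal vector. Assume that $A\in\mathcal C$ as a $V$-module. No relation between parity and conformal weight is assumed. Let $\iota:V\to A$ be the inclusion, and define $\mu:A\boxtimes A\to A$ by $\mu\mathcal Y_{A,A}=Y_A$.

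An object of $\operatorname{Rep}^0A$ is an object $W\in\mathcal S$ with an even morphism $\mu_W:A\boxtimes W\to W$ that is unital, associative and local:
$$\mu_W(\iota\boxtimes1)=1,\qquad \mu_W(\mu\boxtimes1)=\mu_W(1\boxtimes\mu_W),\qquad \mu_WM=\mu_W.$$
A morphism $f:W\to X$ is a morphism of $\mathcal S$ with $f\mu_W=\mu_X(1\boxtimes f)$.

Given any even morphisms $\mu_i:A\boxtimes W_i\to W_i$, define $\lambda,\rho:A\boxtimes W_1\boxtimes W_2\to W_1\boxtimes W_2$ by
$$\lambda=\mu_1\boxtimes1,\qquad\rho=(1\boxtimes\mu_2)(c_{A,W_1}\boxtimes1).\tag{4}$$
Naturality of $c$ and the hexagon axiom give
$$\rho\,(1\boxtimes c_{W_2,W_1})=c_{W_2,W_1}(\mu_2\boxtimes1).\tag{5}$$

The *Pareigis–Kirillov–Ostrik structure* on $\operatorname{Rep}^0A$ has unit $A$ and tensor product $W_1\boxtimes_AW_2=\operatorname{coker}(\lambda-\rho)$. Writing $q$ for the quotient maps, its structure maps are determined by
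$$\begin{gathered}
\mu_{W_1\boxtimes_AW_2}(1\boxtimes q)=q\lambda,\qquad (f\boxtimes_Ag)q=q(f\boxtimes g),\qquad c^Aq=qc,\\
\alpha^Aq(1\boxtimes q)=q(q\boxtimes1)\alpha,\qquad l^Aq=\mu_W,\qquad r^Aq=\mu_Wc_{A,W}^{-1}.
\end{gathered}\tag{6}$$
The existence of this structure will be part of the proof.

Let $\mathcal C_A$ be the supercategory of modules for the vertex operator superalgebra $A$ that lie in $\mathcal C$ as $V$-modules. Homogeneous morphisms satisfy $fY_W(a,x)=(-1)^{|f||a|}Y_X(a,x)f$.

**Theorem 1** ([CKM, Theorem 3.65]). *Assume* (C1)–(C4). *Then $(A,\mu,\iota)$ is a commutative algebra in $\mathcal S$, and the following hold.*

1. *The assignment $(W,\mu_W)\mapsto(W,\mu_W\mathcal Y_{A,W})$, $f\mapsto f$, is an isomorphism $\operatorname{Rep}^0A\to\mathcal C_A$.*
2. *$\mathcal C_A$ has the HLZ vertex tensor category structure. That is, it has $P(z)$-tensor products for all $z\in\mathbb C^\times$, and parallel transport, unit, commutativity and associativity isomorphisms, which make it a braided monoidal supercategory.*
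3. *The isomorphism in part 1 identifies the Pareigis–Kirillov–Ostrik structure with this braided monoidal structure.*

## 3. The Jacobi identity

Call an even morphism $\mu_W:A\boxtimes W\to W$ an *integral action* if $\mu_WM=\mu_W$. It need not be unital or associative.

By (3), this condition says that $Y_W=\mu_W\mathcal Y_{A,W}$ is invariant under $x\mapsto e^{2\pi i}x$. A nonzero term $x^hp(\log x)$, with $p$ a polynomial, is invariant only if $h\in\mathbb Z$ and $p$ is constant. So integrality means exactly that
$$Y_W(a,x)=\sum_{n\in\mathbb Z}a_nx^{-n-1}.$$

In this section $W_1,W_2,W_3\in\mathcal S$ carry integral actions $\mu_i$, with operators $Y_i$. Let $\eta:W_1\boxtimes W_2\to W_3$ be a homogeneous morphism and put $\mathcal Y=\eta\mathcal Y_{W_1,W_2}$. The *Jacobi identity for $A$* is
$$\begin{aligned}
&(-1)^{|\eta||a|}x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y_3(a,x_1)\mathcal Y(w_1,x_2)
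-(-1)^{|a||w_1|}x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\mathcal Y(w_1,x_2)Y_2(a,x_1)\\
&\qquad=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)\mathcal Y(Y_1(a,x_0)w_1,x_2).
\end{aligned}\tag{J}$$
When the $W_i$ are $A$-modules, (J) says that $\mathcal Y$ is an $A$-intertwining operator. General $A$-intertwining operators are sums of homogeneous ones.

Call $\mathcal Y$ *associative* if $\mu_3(1\boxtimes\eta)=\eta\lambda$. Apply both sides to $\mathcal Y_{A,W_1\boxtimes W_2}(a,su)\mathcal Y_{W_1,W_2}(w_1,s)w_2$. By (2) and (c), associativity is equivalent to
$$(-1)^{|\eta||a|}\,Y_3(a,su)\mathcal Y(w_1,s)w_2=\mathcal Y\big(Y_1(a,s(u-1))w_1,s\big)w_2\tag{7}$$
for all homogeneous $a,w_1,w_2$. One may require (7) either at one point $(\log s,u)\in\mathbb C\times\Lambda$ or at all such points.

The operator $\Omega\mathcal Y$ corresponds to the morphism $\eta c_{W_2,W_1}$. By (5), it is associative if and only if $\mu_3(1\boxtimes\eta)=\eta\rho$.

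**Proposition 2.** *The operator $\mathcal Y$ satisfies* (J) *if and only if both $\mathcal Y$ and $\Omega\mathcal Y$ are associative, that is, if and only if*
$$\eta\lambda=\mu_3(1\boxtimes\eta)=\eta\rho .$$

*Proof.* Take $a\in A$, $w_1\in W_1$, $w_2\in W_2$ and $w'\in W_3'$, homogeneous in weight and parity. Put $\xi=\mathcal Y(w_1,1)w_2\in\overline{W_3}$ and $\varepsilon=(-1)^{|\eta||a|}$. For $t\in\mathbb C$, consider the Laurent series
$$\begin{aligned}
F_0(z)&=(-1)^{|a||w_1|}\langle w',\mathcal Y(w_1,1)Y_2(a,z)w_2\rangle&&\in\mathbb C((z)),\\
F_1(z)&=\langle w',\mathcal Y(Y_1(a,z-1)w_1,1)w_2\rangle&&\in\mathbb C((z-1)),\\
G_t(z)&=\varepsilon\,\langle e^{tL(1)}w',Y_3(a,z-t)\,e^{-tL(-1)}\xi\rangle&&\in\mathbb C(((z-t)^{-1})).
\end{aligned}$$
The first two are truncated by the lower truncation property of $Y_2$ and $Y_1$. The third is truncated by the grading restriction on $W_3$.

By (C3), $F_0$ converges on $0<|z|<1$, $F_1$ converges on $0<|z-1|<1$, and $G_0$ converges on $|z|>1$. By the translation formula in (a), $G_t$ is the re-expansion of $G_0$ at infinity in powers of $z-t$. Hence
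$$G_t(z)=G_0(z)\quad\text{for large }|z|.\tag{8}$$

**Step 1: the Jacobi identity is rationality.** Let $R=\mathbb C[z,z^{-1},(z-1)^{-1}]$. We show that (J) holds if and only if, for all $a,w_1,w_2,w'$, the series $F_0,F_1,G_0$ are the expansions at $0,1,\infty$ of a single $F\in R$. The argument is standard (compare [FHL]).

Let $D(x_2)(w_1,w_2)$ be the coefficient of $x_0^{-n-1}x_1^{-m-1}$ in the difference of the two sides of (J), applied to $w_2$. By (a),
$$D(xy)(w_1,w_2)=y^{m+n+1-\operatorname{wt}a}\,y^{L(0)}D(x)\big(y^{-L(0)}w_1,y^{-L(0)}w_2\big).$$
So (J) is equivalent to its specialization at any one nonzero value of $x_2$. At $x_2=1$, the vanishing of this coefficient reads
$$[z^{-1}](\varphi G_0)=[z^{-1}](\varphi F_0)+[(z-1)^{-1}](\varphi F_1),\qquad \varphi=z^m(z-1)^n.\tag{9}$$
Here brackets denote coefficients, and $\varphi$ is expanded at $\infty$, $0$ and $1$ respectively.

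If the three series are expansions of one $F\in R$, then (9) is the residue theorem. Conversely, assume (9) for all $m,n\in\mathbb Z$. Let $F$ be the sum of the polynomial part of $G_0$ and the principal parts of $F_0$ and $F_1$. Subtracting the expansions of $F$, we may assume that $F_0,F_1$ are power series and that $G_0\in z^{-1}\mathbb C[[z^{-1}]]$. Taking $\varphi=z^k$ for $k\ge0$ gives $G_0=0$. Then $\varphi=z^{-k}$ and $\varphi=(z-1)^{-k}$ give $F_0=0$ and $F_1=0$.

**Step 2: associativity is agreement on two intervals.** Taking $s=1$ in (7), $\mathcal Y$ is associative if and only if, for all $a,w_1,w_2,w'$,
$$G_0=F_1\quad\text{on }(1,2).\tag{10}$$

For $\Omega\mathcal Y$ take $s=e^{-\pi i}$. Then
$$(\Omega\mathcal Y)(w_2,s)w_1=(-1)^{|w_1||w_2|}e^{-L(-1)}\xi .$$
So $G_1$ is, up to sign, a product of two intertwining operators, and it converges on $|z-1|>1$. After cancelling $(-1)^{|w_1||w_2|}$, identity (7) for $\Omega\mathcal Y$ becomes
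$$\varepsilon\,Y_3(a,-u)e^{-L(-1)}\xi=(-1)^{|a||w_1|}e^{-L(-1)}\mathcal Y(w_1,1)Y_2(a,1-u)w_2 .$$
Pair this with $e^{L(1)}w'$ and put $z=1-u$ for $1<u<2$. Thus $\Omega\mathcal Y$ is associative if and only if, for all $a,w_1,w_2,w'$,
$$G_1=F_0\quad\text{on }(-1,0).\tag{11}$$

If (J) holds, then by Step 1 and (8), each of $F_0,F_1,G_0,G_1$ converges to $F$ on its domain. This gives (10) and (11). It remains to prove the converse.

**Step 3: $G_{1/3}$ converges on $U=\{|z-\frac13|>\frac23\}$.** For $v'\in W_3'$, fact (a) gives
$$\langle v',\mathcal Y(w_1,x)e^{yL(-1)}w_2\rangle=\langle e^{yL(1)}v',\mathcal Y(w_1,x-y)w_2\rangle .$$
The right side is a finite linear combination of terms $y^j(x-y)^h\log^k(x-y)$. For $x>0$, their expansions in $y$ converge when $|y|<x$. So we may substitute $(x,y)=(\frac23,-\frac13)$, and obtain
$$e^{-L(-1)/3}\xi=\mathcal Y(w_1,\tfrac23)\,e^{-L(-1)/3}w_2 .$$
Since $e^{yL(-1)}w_2=(\Omega Y^V_{W_2})(w_2,y)\mathbf 1$, it follows that
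$$G_{1/3}(z)=\varepsilon\,\big\langle e^{L(1)/3}w',\;Y_3(a,z-\tfrac13)\,\mathcal Y(w_1,\tfrac23)\,(\Omega Y^V_{W_2})(w_2,-\tfrac13)\mathbf 1\big\rangle,$$
where the sum over the weights of $W_2$ is taken first. This is a product of three intertwining operators. By (C3), it converges absolutely when $|z-\frac13|>\frac23$.

**Step 4: gluing.** Assume (10) and (11), and let $\Delta=\{0<|z|<1\}$. The closed disc $|z-\frac13|\le\frac23$ lies in the open unit disc, except for the point $1$. Therefore
$$U\cup\Delta=\mathbb C\setminus\{0,1\}.$$
The intersection $U\cap\Delta$ is a crescent containing $(-1,-\frac13)$. It is connected, since $z\mapsto1/(1-z)$ maps it onto the strip $\frac12<\operatorname{Re}<\frac34$.

By (8) and analyticity, $G_{1/3}=G_1$ on $(-\infty,-\frac13)$, and $G_{1/3}=G_0$ on $(1,\infty)$. By (11), $G_{1/3}=F_0$ on $(-1,-\frac13)$, and hence on $U\cap\Delta$. So $G_{1/3}$ and $F_0$ glue to a holomorphic function $F$ on $\mathbb C\setminus\{0,1\}$. By (10), $F=F_1$ on $(1,2)$, and hence on $0<|z-1|<1$.

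The Laurent expansions of $F$ at $0,1,\infty$ are therefore $F_0,F_1,G_0$. Each has at most a pole, so $F\in R$. Step 1 now gives (J). $\square$

**Corollary 3.** *If $\mathcal Y$ satisfies the Jacobi identity for $A$, so do $\Omega\mathcal Y$ and $\Omega^{-1}\mathcal Y$.*

*Proof.* Since $Y_1$ and $Y_3$ have only integral powers, replacing $\log s$ by $\log s\pm2\pi i$ in (7) shows that $\Omega^{\pm2}$ preserves associativity. Hence $\Omega^k\mathcal Y$ is associative for every $k\in\mathbb Z$. Apply Proposition 2. $\square$

## 4. Modules: proof of part 1

The map $\mu$ is an integral action on $A$, and $Y_A$ satisfies (J). By Proposition 2, $\mu$ is associative. Skew-symmetry $\Omega Y_A=Y_A$ says that $\mu c_{A,A}=\mu$. The map $\mu$ is unital because $Y_A$ restricts to $Y^V_A$. So $A$ is a commutative algebra in $\mathcal S$.

Let $W\in\mathcal S$. An $A$-module structure on $W$ extending its $V$-module structure is the same as an even $V$-intertwining operator $Y_W$ of type $\binom{W}{A\,W}$ that

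* restricts to $Y_W^V$,
* has only integral powers of $x$ and no logarithms, and
* satisfies (J) with respect to the actions $Y_A,Y_W,Y_W$.

The remaining module axioms hold because $W$ is a $V$-module, $Y_W$ is an intertwining operator, and $\mathbf 1,\omega\in V$.

Write $Y_W=\mu_W\mathcal Y_{A,W}$. The first two conditions say that $\mu_W$ is unital and local. By Proposition 2, the third then says that
$$\mu_W\lambda=\mu_W(1\boxtimes\mu_W)=\mu_W\rho .$$
The first equality is associativity of $\mu_W$. It implies the second, because
$$\mu_W\rho=\mu_W(1\boxtimes\mu_W)(c_{A,A}\boxtimes1)=\mu_W(\mu c_{A,A}\boxtimes1)=\mu_W\lambda .$$
So the objects of the two categories correspond.

For homogeneous $f$, formula (1) turns $f\mu_W=\mu_X(1\boxtimes f)$ into $fY_W(a,x)=(-1)^{|f||a|}Y_X(a,x)f$. Since $\mu_W$ and $\mu_X$ are even, a general $f$ is a morphism exactly when its homogeneous parts are. This proves part 1. From now on we identify $\operatorname{Rep}^0A$ with $\mathcal C_A$.

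## 5. The tensor structure: proof of parts 2 and 3

We construct one set of structure maps and check that it satisfies both the categorical formulas (6) and the vertex-algebraic formulas (1) and (2).

### 5.1 The tensor product

Let $W_1,W_2\in\operatorname{Rep}^0A$, and let $q:W_1\boxtimes W_2\to T$ be the cokernel of the even map $\lambda-\rho$. The map $\lambda$ is a unital associative action, and by (5) so is $\rho$. Hence
$$q\lambda(1\boxtimes\lambda)=q\lambda(\mu\boxtimes1)=q\rho(\mu\boxtimes1)=q\rho(1\boxtimes\rho)=q\lambda(1\boxtimes\rho).$$
Since $A\boxtimes-$ preserves cokernels, there is a unique $\mu_T$ with
$$\mu_T(1\boxtimes q)=q\lambda=q\rho.\tag{12}$$
It is even, unital and associative, because $\lambda$ is and $\boxtimes$ preserves surjections.

Locality of $W_1$ means that $\mu_1c_{W_1,A}=\mu_1c_{A,W_1}^{-1}$. Composing $q\lambda=q\rho$ with $c_{A,W_1}^{-1}\boxtimes1$ therefore gives
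$$q(\mu_1c_{W_1,A}\boxtimes1)=q(1\boxtimes\mu_2).\tag{13}$$
The hexagon axioms give
$$M_{A,W_1\boxtimes W_2}=(c_{W_1,A}\boxtimes1)(1\boxtimes M_{A,W_2})(c_{A,W_1}\boxtimes1).$$
Using naturality of $M$, then (13), then locality of $W_2$, we get
$$\mu_TM_{A,T}(1\boxtimes q)=q\lambda M_{A,W_1\boxtimes W_2}=q(1\boxtimes\mu_2M_{A,W_2})(c_{A,W_1}\boxtimes1)=q\rho=\mu_T(1\boxtimes q).$$
So $W_1\boxtimes_AW_2=T$ is local, and is thus an $A$-module.

By (12) and Proposition 2,
$$\mathcal Y^A_{W_1,W_2}:=q\,\mathcal Y_{W_1,W_2}$$
is an even $A$-intertwining operator. We check that it is universal in $\mathcal C_A$.

Let $\eta\mathcal Y_{W_1,W_2}$ be a homogeneous $A$-intertwining operator with target $W_3\in\mathcal C_A$. Proposition 2 gives $\eta\lambda=\eta\rho$, so $\eta=fq$ for a unique $f$. It also gives
$$f\mu_T(1\boxtimes q)=\eta\lambda=\mu_3(1\boxtimes f)(1\boxtimes q),$$
so $f$ is an $A$-module map. Conversely, $f\mathcal Y^A_{W_1,W_2}$ is an $A$-intertwining operator for every $A$-module map $f$.

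### 5.2 Morphisms, braiding and units

In (1), replace $\mathcal Y$ by $\mathcal Y^A$, $V$ by $A$, and $Y^V_W$ by $Y_W$, and let $f,g$ be $A$-module maps. The right sides are then $A$-intertwining operators. For the first formula this follows by substitution in (J), and for those involving $\Omega$ it is Corollary 3.

By universality, these formulas define $A$-module maps $f\boxtimes_Ag$, $c^A$, $l^A$ and $r^A$. Substituting $\mathcal Y^A=q\mathcal Y$ and comparing with (1) gives
$$(f\boxtimes_Ag)q=q(f\boxtimes g),\qquad c^Aq=qc,\qquad l^Aq=\mu_W,\qquad r^Aq=\mu_Wc_{W,A}=\mu_Wc_{A,W}^{-1},$$
as required in (6).

Using $\Omega^{-1}$ in place of $\Omega$ gives the inverse of $c^A$. To invert $l^A$, put $j=q(\iota\boxtimes1):W\to A\boxtimes_AW$. Then $l^Aj=1$, and
$$q=q\lambda(1\boxtimes\iota\boxtimes1)=q\rho(1\boxtimes\iota\boxtimes1)=q(\iota\boxtimes\mu_W)=j\,l^Aq .$$
So $l^A$ is invertible, and hence so is $r^A=l^Ac^A$.

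### 5.3 The associator

Let $N=W_1\boxtimes W_2\boxtimes W_3$. Let $\lambda_i:A\boxtimes N\to N$ be the map that braids $A$ past the first $i-1$ factors by $c_{A,-}$ and then applies $\mu_i$. Consider the surjections
$$\pi_L=q(q\boxtimes1):N\to(W_1\boxtimes_AW_2)\boxtimes_AW_3,\qquad
\pi_R=q(1\boxtimes q):N\to W_1\boxtimes_A(W_2\boxtimes_AW_3).$$

Since $\boxtimes$ preserves cokernels, $\ker(q\boxtimes1)=\operatorname{im}(\lambda_1-\lambda_2)$. By (12) and naturality of $c$, the map $q\boxtimes1$ carries $\lambda_1,\lambda_3$ to the maps $\lambda,\rho$ of $(W_1\boxtimes_AW_2)\boxtimes W_3$. As $1\boxtimes q\boxtimes1$ is surjective,
$$\ker\pi_L=\operatorname{im}(\lambda_1-\lambda_2)+\operatorname{im}(\lambda_1-\lambda_3).$$

Similarly, $\lambda_2-\lambda_3=(1\boxtimes(\lambda-\rho))(c_{A,W_1}\boxtimes1\boxtimes1)$, so $\ker(1\boxtimes q)=\operatorname{im}(\lambda_2-\lambda_3)$. The map $1\boxtimes q$ carries $\lambda_1,\lambda_2$ to the maps $\lambda,\rho$ of $W_1\boxtimes(W_2\boxtimes_AW_3)$. Hence
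$$\ker\pi_R=\operatorname{im}(\lambda_2-\lambda_3)+\operatorname{im}(\lambda_1-\lambda_2).$$

Both kernels equal $\sum_{i<j}\operatorname{im}(\lambda_i-\lambda_j)$. So there is a unique even isomorphism $\alpha^A$ with $\alpha^A\pi_R=\pi_L\alpha$, as required in (6). It is an $A$-module map, because the actions on both quotients are induced by $\lambda_1$.

Applying $\pi_L$ to (2), term by term, gives
$$\alpha^A\,\mathcal Y^A(w_1,su)\,\mathcal Y^A(w_2,s)w_3=\mathcal Y^A\big(\mathcal Y^A(w_1,s(u-1))w_2,s\big)w_3\tag{14}$$
for all $(\log s,u)\in\mathbb C\times\Lambda$. All the series converge, since $A$-intertwining operators are $V$-intertwining operators.

### 5.4 Coherence

Every iterated $\boxtimes_A$-product is a quotient of the corresponding $\boxtimes$-product. By (6) and naturality in $\mathcal S$, tensor products of morphisms, associators and braidings on these quotients are induced by the corresponding maps in $\mathcal S$. Therefore the super interchange law, naturality of $\alpha^A$ and $c^A$ with its signs, the pentagon and both hexagons descend from $\mathcal S$.

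The maps $l^A$ and $r^A$ are natural because morphisms commute with the actions. The triangle identity $(r^A\boxtimes_A1)\alpha^A=1\boxtimes_Al^A$, composed with the surjection $\pi_R$, is exactly (13).

Thus the Pareigis–Kirillov–Ostrik structure exists, and it satisfies the $A$-versions of (C2) and (C4).

### 5.5 The $P(z)$-structures

It remains to write down the HLZ data for all complex parameters. Use the HLZ branch $0\le\operatorname{Im}\log z<2\pi$. Let $M_A$ be the monodromy of $c^A$; it satisfies (3) for $\mathcal Y^A$.

**Tensor products.** Put
$$W_1\boxtimes_{P(z)}W_2=W_1\boxtimes_AW_2,\qquad w_1\boxtimes_{P(z)}w_2=\mathcal Y^A(w_1,e^{\log z})w_2 .$$
A $P(z)$-intertwining map for $A$ is also one for $V$. By (b), it is the value of a unique $V$-intertwining operator. That operator satisfies (J) at $x_2=e^{\log z}$, and hence identically, by Step 1 of Proposition 2. So Section 5.1 gives the universal property of the $P(z)$-tensor product.

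**Parallel transport.** Let $\gamma$ be a path in $\mathbb C^\times$ from $z_1$ to $z_2$. Continuing $\log z_2$ back along $\gamma$ gives $\log z_1+2\pi ip$ for some $p\in\mathbb Z$. Parallel transport must send $w_1\boxtimes_{P(z_1)}w_2$ to $\mathcal Y^A(w_1,e^{\log z_1+2\pi ip})w_2$. The natural isomorphism $M_A^{\,p}$ does this.

**Units and commutativity.** Evaluate the formulas of Section 5.2 at $x=e^{\log z}$. They show that $l^A$ and $r^A$ are the $P(z)$-unit isomorphisms. They also show that $c^A_{W_1,W_2}$ and $(c^A_{W_2,W_1})^{-1}$ are the commutativity isomorphisms
$$w_1\boxtimes_{P(z)}w_2\longmapsto(-1)^{|w_1||w_2|}e^{zL(-1)}\mathcal Y^A(w_2,e^{\log z\pm\pi i})w_1 .$$

**Associativity.** Let $|z_1|>|z_2|>|z_1-z_2|>0$. Then $u=z_1/z_2\in\Lambda$. Define integers $m,n$ by
$$\log z_1=\log z_2+\operatorname{Log}u+2\pi im,\qquad \log(z_1-z_2)=\log z_2+\operatorname{Log}(u-1)+2\pi in .$$
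By (14), the natural isomorphism $(M_A^{\,n}\boxtimes_A1)\,\alpha^A\,M_A^{-m}$ sends
$$w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\longmapsto(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3 .$$
This is the defining property of the HLZ associativity isomorphism.

Finally, [HLZ, VIII] obtains the braided structure on $\boxtimes_{P(1)}$ from these data. It uses the associativity isomorphism for real $z_1>z_2>z_1-z_2>0$, the commutativity isomorphism with $+\pi i$ at $z=1$, and parallel transport along the positive axis and from $-1$ to $1$ through the upper half-plane. In all these cases $m=n=p=0$. The resulting structure is therefore exactly $(\boxtimes_A,A,\alpha^A,c^A,l^A,r^A)$.

Any other choice of $P(z)$-tensor products is canonically isomorphic to this one by the universal property. These isomorphisms respect the structure maps, since those maps are characterized by the same formulas. This proves parts 2 and 3 of Theorem 1. $\blacksquare$
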